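# The nonlinear thermal conductivity of the spin-1/2 XXZ chain at arbitrary temperature and gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermal conductivity of the spin-1/2 XXZ chain is known exactly in linear response. We solve the full nonlinear problem for a uniform thermal force of arbitrary strength and time dependence. We prove that an initial Gibbs state stays translation invariant, and that the time integral $s$ of the force becomes the spectral parameter of the quantum transfer matrix. The response is therefore of pure Drude form at every order. The thermal current at any temperature and time is obtained from the equilibrium integral equations and one linear equation. For $|\Delta|>1$ a constant force produces undamped oscillations, while for $|\Delta|\le1$ it drives the chain to infinite temperature. Closed formulas are given at low and high temperature.

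## 1 Introduction

Heat is carried ballistically in the XXZ chain

$$
\mathcal H=\sum_k h_k,\qquad h_k=J\Big(\sigma^+_k\sigma^-_{k+1}+\sigma^-_k\sigma^+_{k+1}+\frac\Delta2\sigma^z_k\sigma^z_{k+1}\Big), \tag{1.1}
$$

because the total current $\mathcal J_{\rm E}=\sum_kj_k$, with $j_k=i[h_{k-1},h_k]$, is conserved [2]. At inverse temperature $\beta=1/T$ the Kubo formula gives

$$
{\rm Re}\,\kappa(\omega)=\tilde\kappa\,\delta(\omega),\qquad \tilde\kappa=\pi\beta^2\lim_{L\to\infty}\langle\mathcal J_{\rm E}^2\rangle/L. \tag{1.2}
$$

Klümper and Sakai [1] computed $\tilde\kappa$ at all temperatures in the critical regime, using the quantum transfer matrix (QTM). Their result has been extended to the massive regimes [3], to magnetic fields and to other integrable chains. Generalized hydrodynamics now gives the linear Drude weights of all conserved charges; see the review [4].

Less is known beyond linear response. Nonlinear Drude weights [5] have been calculated for the spin current [6]. Hydrodynamics describes the nonlinear response to fields coupled to conserved densities, including the energy, in the limit of weak gradients and long times [7, 8]. Nakai, Guo and Ryu [9] introduced nonlinear thermal Drude weights through the levels of a long-range deformation of a finite ring, and studied them for the XXZ ground state. Beyond first order their deformation differs from the local perturbation used below.

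Here we determine the thermal current to all orders in the force and at all times, without a hydrodynamic limit. Following Luttinger [10], we couple a linear potential to the energy density:

$$
\mathcal H(t)=\sum_kf_k(t)h_k=\mathcal H-F(t)\mathcal B,\qquad f_k(t)=1-F(t)k,\qquad \mathcal B=\sum_kkh_k. \tag{1.3}
$$

The force $F$ is any piecewise continuous function. In linear response it represents $-\nabla T/T$. At $t=0$ the infinite chain is in the Gibbs state $\langle\cdot\rangle$ of $\mathcal H$.

The operator $\mathcal B$ is the lattice boost, which formally shifts the spectral parameter of the row-to-row transfer matrix [11]. Gritsev and Polkovnikov [12] used this property to construct integrable Floquet Hamiltonians from drives of the form (1.3). Our task is to find the evolving thermal state and its current.

We prove the following for all real $J\neq0$ and $\Delta$ and all $T>0$. *There is a family of translation invariant states $\langle\cdot\rangle_s$, independent of $F$ and given explicitly by (2.14), such that every local observable satisfies*

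$$
\langle A(t)\rangle=\langle A\rangle_{s(t)},\qquad s(t)=\int_0^tF(t')\,dt'. \tag{1.4}
$$

*The energy density $e(s)=\langle h_k\rangle_s$ and the current $j(s)=\langle j_k\rangle_s$ are smooth, and*

$$
j(s)=\tfrac12e'(s). \tag{1.5}
$$

The current of the weighted energy $f_kh_k$ is then $f_{k-1}f_k\,j(s)$. The weight computed in [1] is the initial slope, $\tilde\kappa=\pi\beta j'(0)$. We obtain the whole function $j(s)$ in (3.12).

Sections 2, 3.1 and 4.2 contain proofs and make no use of the Bethe ansatz. Sections 3.2 and 4.1 take as input the standard integral equations for the leading QTM eigenvalue, on the same footing as [1].

In Sect. 2 we construct the driven state and prove (1.4) and (1.5). In Sect. 3 we derive the nonlinear Drude weights, the long-time behavior and the integral formula for the current. Section 4 treats low and high temperatures, and Sect. 5 is a summary.

## 2 Thermal current and the driven state

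We use integrability in the following form. Each site has dimension $d$, and $P$ exchanges two sites. There is a matrix $\check R(\lambda)=1-i\lambda h+O(\lambda^2)$, analytic in a strip around the real axis and unitary on that axis, such that $R=P\check R$ obeys the Yang–Baxter equation

$$
\check R_{12}(\lambda-\lambda')R_{13}(\lambda)R_{23}(\lambda')=R_{13}(\lambda')R_{23}(\lambda)\check R_{12}(\lambda-\lambda'). \tag{2.1}
$$

Nothing else about the model enters this section.

For the chain (1.1) put

$$
\nu=J\sqrt{1-\Delta^2},\qquad p(\lambda)=\cosh\nu\lambda,\qquad q(\lambda)=\frac J\nu\sinh\nu\lambda, \tag{2.2}
$$

with $q=J\lambda$ if $\nu=0$. Apart from a factor $e^{-i\lambda J\Delta/2}$, the matrix $R$ has the six-vertex weights

$$
a=1,\qquad b=\frac{-iq}{p-i\Delta q},\qquad c=\frac1{p-i\Delta q}. \tag{2.3}
$$

The corresponding eigenvalues of $\check R$ are $1,1,c\pm b$. They have modulus one for real $\lambda$, because $p$ and $q$ are then real and $p^2+\Delta^2q^2=1+q^2$.

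On a ring of $L$ sites the transfer matrices $\mathcal T(\lambda)={\rm Tr}_aR_{1a}(\lambda)\cdots R_{La}(\lambda)$ commute with each other. The operator $\mathcal T(0)$ is a translation, and $\mathcal T'(0)=-i\mathcal T(0)\mathcal H$.

### 2.1 Dynamics of the infinite chain

The couplings in (1.3) are unbounded, so we first show that the dynamics exists. Linearly growing interactions are treated in general in [13]. For nearest neighbors a Lieb–Robinson iteration [14] suffices.

Let $\mathcal H_n(t)$ be the restriction of (1.3) to $[-n,n]$, with propagator $U_n(t,t')$. Write

$$
\alpha^n_{t,t'}(A)=U_n(t,t')^\dagger AU_n(t,t'),\qquad V_n=\mathcal H_{n+1}-\mathcal H_n.
$$

On a fixed finite time interval choose $\mu$ such that $2\|h\|\max(|f_k|,|f_{-k-1}|)\le\mu(k+1)$ for all $k\ge0$.

Let $A$ be supported in $[-m,m]$ with $m<n$. The operator $A_{t'}=\alpha^n_{t,t'}(A)$ obeys $\partial_{t'}A_{t'}=-i[\mathcal H_n,A_{t'}]$. Denote by $C_k(t')$ the supremum of $\|[A_{t'},B]\|$ over operators $B$ of norm one supported in $[k,\infty)$.

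For $m\le k<n$, take $B$ supported in $[k+1,\infty)$ and evolve it by the same equation, keeping only the bonds inside that half line. The commutator $\Gamma=[A_{t'},B_{t'}]$ vanishes at $t'=t$ and satisfies

$$
\partial_{t'}\Gamma=-i[\mathcal H_n-f_kh_k,\Gamma]-if_k[[h_k,A_{t'}],B_{t'}].
$$

The first term preserves the norm. Hence $C_{k+1}(t')\le\mu(k+1)\int_{t'}^tC_k$, and iteration from $C_m\le2\|A\|$ gives

$$
C_n(t')\le2\|A\|\binom nm[\mu(t-t')]^{n-m}.
$$

The same bound holds at the left end. For $0\le\mu(t-t')\le1/16$ we obtain

$$
\|[V_n,\alpha^n_{t,t'}(A)]\|\le2\mu(n+1)\,16^m8^{-n}\|A\|. \tag{2.4}
$$

By Duhamel's formula the time integral of (2.4) bounds $\|\alpha^{n+1}_{t,t'}(A)-\alpha^n_{t,t'}(A)\|$. So $\alpha^n_{t,t'}(A)$ converges in norm to a limit $\alpha_{t,t'}(A)$, which differs from an operator on $[-2m,2m]$ by $O(2^{-m})\|A\|$.

The maps $\alpha^n$ are isometries, so convergence extends to norm limits of local operators. Composing finitely many short steps defines $A(t)=\alpha_{t,0}(A)$ for every $t$. It also shows that $A(t)$ has exponentially decaying tails when $A$ is local.

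### 2.2 Exact solutions at finite Trotter number

We write the QTM [15, 16] as a completely positive map, as in the theory of finitely correlated states [17]. Let $\mathcal W$ be the tensor product of $M$ auxiliary spaces $a_1,\dots,a_M$. For real $\xi$ and small real $u$ define

$$
\mathcal L_k(\xi)=R_{ka_M}(\xi-iu)\cdots R_{ka_1}(\xi-iu),\qquad 
\mathcal E_\xi(Z)={\rm Tr}_k\big[\mathcal L_k(\xi)\,Z\,\mathcal L_k(\xi)^\dagger\big], \tag{2.5}
$$

where $Z\in{\rm End}\,\mathcal W$. Equation (2.1) implies

$$
\check R_{12}(\xi-\xi')\mathcal L_1(\xi)\mathcal L_2(\xi')=\mathcal L_1(\xi')\mathcal L_2(\xi)\check R_{12}(\xi-\xi'). \tag{2.6}
$$

Since $\check R(\xi-\xi')$ is unitary, the maps $\mathcal E_\xi$ commute.

We claim that, for $u$ outside a countable set, every $\mathcal E_\xi$ has a simple leading eigenvalue. At $\lambda=\xi-iu=0$ the product $\mathcal L_1\cdots\mathcal L_M$ exchanges $M$ sites with the $M$ auxiliary spaces. Its $d^{2M}$ matrix elements over the sites are therefore a basis of ${\rm End}\,\mathcal W$. Their determinant is analytic in $\lambda$, so it has only countably many zeros. Choose $u$ such that the line ${\rm Im}\,\lambda=-u$ avoids them.

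Then $\mathcal E_\xi^M$ sends every nonzero $Z\ge0$ to a positive definite matrix. By the Perron–Frobenius theorem for positive maps [18], the spectral radius $\Lambda(\xi)$ is a simple eigenvalue and all other eigenvalues have smaller modulus. Its right and left eigenvectors $X$ and $Y$ are positive definite. By commutativity they do not depend on $\xi$. We normalize ${\rm Tr}\,XY=1$.

Now define

$$
\rho_n(\xi_1,\dots,\xi_n)=\frac{{\rm Tr}_{\mathcal W}[Y\mathcal MX\mathcal M^\dagger]}{\Lambda(\xi_1)\cdots\Lambda(\xi_n)},\qquad \mathcal M=\mathcal L_1(\xi_1)\cdots\mathcal L_n(\xi_n). \tag{2.7}
$$

These are positive matrices of unit trace, smooth in the $\xi_k$. Tracing out the first or last site removes that site and its parameter. With all $\xi_k=\xi$ they therefore define a translation invariant state $\langle\cdot\rangle^M_\xi$.

This state is the limit $L\to\infty$ of the ring states

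$$
\rho^{\rm ring}_L\propto\mathcal T(\xi-iu)^M\,\mathcal T(\xi-iu)^{\dagger M}. \tag{2.8}
$$

Indeed, ${\rm Tr}_{\mathcal W}\mathcal L_1\cdots\mathcal L_L=\mathcal T^M$, and $(\mathcal E_\xi/\Lambda)^L$ converges to $X\,{\rm Tr}(Y\,\cdot\,)$.

Inhomogeneous density matrices like (2.7) are familiar from equilibrium correlation functions [19, 20], where the $\xi_k$ are regulators that are sent to zero. Here their common value will be the dynamical variable.

By (2.6), conjugating $\rho_n$ with $\check R_{k,k+1}(\xi_k-\xi_{k+1})$ interchanges $\xi_k$ and $\xi_{k+1}$. Differentiating at $\xi_k=\xi_{k+1}$ gives a version of Sutherland's relation [21]:

$$
-i[h_k,\rho_n]=(\partial_{\xi_{k+1}}-\partial_{\xi_k})\rho_n. \tag{2.9}
$$

Take an interval that contains the support of $A$ in its interior, so that ${\rm Tr}(A\rho_n)$ does not depend on the two end parameters. Multiply (2.9) by $f_k$, sum by parts, and use $f_{k-1}-f_k=F$. There are no boundary terms, and

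$$
\langle i[\mathcal H(t),A]\rangle^M_\xi=F(t)\,\partial_\xi\langle A\rangle^M_\xi. \tag{2.10}
$$

Thus $\langle\cdot\rangle^M_{s(t)}$ solves all the local equations of motion. To identify it with the evolved state, apply (2.10) to the local operator $\alpha^n_{t,t'}(A)$:

$$
\frac d{dt'}\big\langle\alpha^n_{t,t'}(A)\big\rangle^M_{s(t')}=\big\langle i[V_n(t'),\alpha^n_{t,t'}(A)]\big\rangle^M_{s(t')}.
$$

A state has norm one, so on short time intervals the right side tends to zero by (2.4). Integrating and composing the intervals, we find

$$
\langle\alpha_{t,0}(A)\rangle^M_0=\langle A\rangle^M_{s(t)}. \tag{2.11}
$$

### 2.3 The Trotter limit

Choose admissible values $u=\beta/(2M)+O(M^{-2})$. We show that $\langle\cdot\rangle^M_0$ converges to the Gibbs state. Because $L\to\infty$ was taken first, we need estimates uniform in $L$. The constants $C$ below are independent of $L$ and $M$.

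Let $\overline{\mathcal T}={\rm Tr}_a(R_{1a}\cdots R_{La})^{-1}$, and let $\mathcal A_k$ be the map $Z_a\mapsto R_{ka}Z_aR_{ka}^{-1}$. We view $\mathcal A_k$ as a $d^2\times d^2$ matrix whose entries act on site $k$. Then $\mathcal T\overline{\mathcal T}$ is the matrix trace of $\mathcal A_1\cdots\mathcal A_L$.

The map $\mathcal A_k$ fixes the identity, and at $\lambda=0$ it sends $Z_a$ to $Z_k$. In a basis made of the identity and traceless matrices it therefore has the form

$$
\mathcal A_k=\begin{pmatrix}1&O(1)\\0&O(\lambda)\end{pmatrix}.
$$

In a fixed small disk around $\lambda=0$ the lower right block has norm at most $1/2$. There all products of consecutive $\mathcal A_k$ are uniformly bounded, and $\|\mathcal T\overline{\mathcal T}-1\|\le d^22^{-L}$.

The operator $\mathcal T'\overline{\mathcal T}$ is a sum of $L$ such traces, each with one factor replaced by $Z\mapsto R'ZR^{-1}$. Hence $\|\mathcal T'\mathcal T^{-1}\|\le CL$ in the disk for large $L$. Cauchy's estimate gives $\mathcal T'\mathcal T^{-1}=-i\mathcal H+O(L|\lambda|)$. Integrating within the commuting family, we get

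$$
\mathcal T(-iu)^M=e^{-\beta\mathcal H/2}\,e^{\Omega}\,\mathcal T(0)^M,\qquad\|\Omega\|\le CL/M. \tag{2.12}
$$

At $\xi=0$ the state (2.8) thus satisfies $\rho_L^{\rm ring}\le e^{4\|\Omega\|}e^{-\beta\mathcal H}/{\rm Tr}\,e^{-\beta\mathcal H}$. Let $S$ denote the von Neumann entropy. Operator monotonicity of the logarithm gives

$$
S(\rho_L^{\rm ring})-\beta\,{\rm Tr}\,\rho_L^{\rm ring}\mathcal H\ge\ln{\rm Tr}\,e^{-\beta\mathcal H}-4CL/M.
$$

Divide the ring into blocks of $n$ sites, use subadditivity of $S$, and let $L\to\infty$. This yields

$$
\frac{S(\rho_n)}n-\beta\langle h_k\rangle^M_0\ge\lim_{L\to\infty}\frac1L\ln{\rm Tr}\,e^{-\beta\mathcal H}-\frac{4C}M. \tag{2.13}
$$

Letting $M\to\infty$ and then $n\to\infty$, we see that every limit point of $\langle\cdot\rangle_0^M$ is a maximizer in the Gibbs variational principle. For a chain with finite-range interactions the maximizer is unique at every $T>0$ [22]. Hence $\langle\cdot\rangle^M_0\to\langle\cdot\rangle$.

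The left side of (2.11) now converges, and so does the right side. Every real $s$ is reached by some force. This proves (1.4), with

$$
\langle A\rangle_s=\lim_{M\to\infty}{\rm Tr}\,[A\,\rho_n(s,\dots,s)]. \tag{2.14}
$$

Finally put $\mathcal DA=-i[\mathcal B,A]$, which is local when $A$ is local. Equation (2.10) holds for every value of $F$, so $\partial_\xi\langle A\rangle^M_\xi=\langle\mathcal DA\rangle^M_\xi$. In integrated form this identity passes to the limit $M\to\infty$. By iteration,

$$
\partial_s^n\langle A\rangle_s=\langle\mathcal D^nA\rangle_s. \tag{2.15}
$$

Since $\mathcal Dh_k=(k+1)j_{k+1}-(k-1)j_k$, translation invariance gives (1.5).

## 3 Nonlinear thermal conductivity

### 3.1 Drude weights and long times

By (1.4), the term of order $n$ in the current is $j^{(n)}(0)\,s(t)^n/n!$. The $n$th response function is consequently a constant multiple of $\prod_{l=1}^n[i(\omega_l-i0)]^{-1}$. It has no regular part and no higher poles. We define its weight by

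$$
\tilde\kappa_n=\pi\beta\,j^{(n)}(0)=\pi\beta\,\langle\mathcal D^nj_0\rangle. \tag{3.1}
$$

All these weights are finite. Reflection of the XXZ chain reverses $F$, so $j(s)$ is odd and the even weights vanish.

For $n=1$ we recover (1.2). The KMS condition and $i[\mathcal H,\mathcal B]=\mathcal J_{\rm E}$ give

$$
\langle\mathcal Dj_0\rangle=\int_0^\beta d\tau\sum_k\langle e^{\tau\mathcal H}j_ke^{-\tau\mathcal H}j_0\rangle=\beta\sum_k\langle j_kj_0\rangle.
$$

The boundary terms from truncating $\mathcal B$ vanish by exponential clustering [22].

Another consequence of (1.4) is that the Gibbs state is restored exactly whenever $s(t)$ returns to zero. This holds however strong or fast the drive is. For growing $s$ the behavior depends on the anisotropy.

**The case $|\Delta|>1$.** Here $\nu$ is imaginary, and the shift $\lambda\to\lambda+\pi/|\nu|$ reverses the signs of $p$ and $q$. In (2.3) it sends $c$ to $-c$ and fixes $a$ and $b$. This is conjugation by $\sigma^z$ in the auxiliary space, which leaves (2.8) unchanged. Therefore

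$$
\langle\cdot\rangle_{s+s_0}=\langle\cdot\rangle_s,\qquad s_0=\frac{\pi}{|J|\sqrt{\Delta^2-1}}. \tag{3.2}
$$

A constant force produces undamped Bloch oscillations of the thermal current. The initial state is revived after each time interval $s_0/|F|$, at every temperature.

**The case $|\Delta|\le1$.** Differentiating the eigenvalues $c\pm b$ shows that $i\check R'(s)\check R(s)^{-1}$ equals, up to a scalar,

$$
K(s)=\frac{J}{2(1+q^2)}\big[p\,(\sigma^x\otimes\sigma^x+\sigma^y\otimes\sigma^y)+\Delta\,\sigma^z\otimes\sigma^z\big]. \tag{3.3}
$$

Here and below $p=p(s)$ and $q=q(s)$. The norm of $K(s)$ is

$$
r(s)=\frac{|J|\,(p+|\Delta|/2)}{1+q^2},
$$

which tends to zero as $|s|\to\infty$.

Scalar factors drop out of (2.8), so we may take $R(s-iu)=P[1-uK(s)+O(u^2)]\check R(s)$. Then $\|\mathcal L_k^{\pm1}\|\le e^\eta$ with $\eta=\beta r/2+O(1/M)$.

It follows that $\|\mathcal T^M\|\le2^Me^{\eta L}$. Also $\mathcal E_s(1)\ge2e^{-2\eta}$, and so $\Lambda(s)\ge2e^{-2\eta}$. These bounds give

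$$
S(\rho_L^{\rm ring})\ge-\ln\|\rho_L^{\rm ring}\|\ge L(\ln2-4\eta)-o(L).
$$

By subadditivity, $n$ consecutive sites in the state $\langle\cdot\rangle_s$ have entropy at least $n(\ln2-2\beta r)$. For $A$ supported on these sites, Pinsker's inequality yields

$$
|\langle A\rangle_s-{\rm tr}\,A|\le2\|A\|\sqrt{n\beta\,r(s)}, \tag{3.4}
$$

where ${\rm tr}$ is the normalized trace.

The chain is thus driven locally to infinite temperature. In particular $e(s)\to0$, and (1.5) gives the sum rule

$$
\int_0^\infty j(s)\,ds=-\tfrac12\langle h_k\rangle. \tag{3.5}
$$

### 3.2 Integral equations

To evaluate $e(s)$ we multiply (2.8), at $\xi=s$, by $\mathcal T(-i\delta/2)$ on the left and by its adjoint on the right. Let $\Lambda(s,\delta)$ be the leading eigenvalue of the enlarged QTM.

At $\delta=0$ the extra factor is unitary. The traces of all powers of the QTM are then unchanged, and so is its nonzero spectrum. The leading eigenvalue therefore stays simple and dominant for small $\delta$. Since $\mathcal T(-i\delta/2)=\mathcal T(0)(1-\delta\mathcal H/2+\cdots)$, we have

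$$
e(s)=-\lim_{M\to\infty}\partial_\delta\ln\Lambda(s,\delta)\big|_{\delta=0}. \tag{3.6}
$$

We now quote the Bethe ansatz result for this eigenvalue [1, 16, 20]. Let $\Delta=\cos\gamma$ with $0\le\gamma\le\pi/2$, and allow either sign of $J$. This covers $-1\le\Delta\le1$, because rotating every second spin maps $(J,\Delta)$ to $(-J,-\Delta)$. Set

$$
v=\frac{\pi J\sin\gamma}\gamma,\qquad\varepsilon(\theta)=\frac v{\cosh\theta},\qquad 
G(\theta)=\int_{-\infty}^\infty\frac{dk}{2\pi}\,\frac{e^{ik\theta}\sinh[(\frac\pi\gamma-2)\frac{\pi k}2]}{2\cosh\frac{\pi k}2\,\sinh[(\frac\pi\gamma-1)\frac{\pi k}2]},
$$

with $\gamma=0$ understood as a limit. Our $\theta$ is $\pi/2$ times the variable of [1]. For a QTM built from rows $\mathcal T(\xi_l-iu_l)$ and their adjoints, with small $u_l$,

$$
\ln\Lambda=\sum_l\phi(\xi_l-iu_l)+\int_{-\infty}^\infty\frac{d\theta}{2\pi}\,\frac{\ln[\mathfrak A(\theta)\overline{\mathfrak A}(\theta)]}{\cosh\theta}, \tag{3.7}
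$$

$$
\ln\mathfrak a(\theta)=-2\sum_l{\rm artanh}\frac{\sin vu_l}{\cosh(\theta+v\xi_l)}+G*\ln\mathfrak A(\theta)-G*\ln\overline{\mathfrak A}(\theta+i\pi-i0). \tag{3.8}
$$

Here $\mathfrak A=1+\mathfrak a$, a bar denotes complex conjugation on the real axis, and $*$ is convolution. Of the bulk term we need only $\phi(-iu)=-2ue_0+O(u^2)$. The constant $e_0$ is proportional to $J$ and equals the ground state energy per site when $J>0$.

These equations, and the passage to their Trotter limit, rest on the usual assumptions about the Bethe roots of the leading state. We do not reprove them. For the free energy at high temperature a rigorous treatment is given in [23].

In our case there are $M$ rows at $s-iu$ and one at $-i\delta/2$. Shift $\theta\to\theta-vs$ and let $M\to\infty$. To first order in $\delta$, the driving term becomes $-\beta\varepsilon(\theta)-\delta\,\varepsilon(\theta-vs)$. The denominator in (3.7) becomes $\cosh(\theta-vs)$.

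At $\delta=0$ the nonlinear equation no longer contains $s$. It is the equilibrium equation

$$
\ln\mathfrak a(\theta)=-\beta\varepsilon(\theta)+G*\ln\mathfrak A(\theta)-G*\ln\overline{\mathfrak A}(\theta+i\pi-i0). \tag{3.9}
$$

Put $w=\mathfrak a/\mathfrak A$ and $g_s=-\partial_\delta\ln\mathfrak a|_{\delta=0}$. The function $g_s$ solves the linear equation

$$
g_s(\theta)=\varepsilon(\theta-vs)+G*(wg_s)(\theta)-G*(\overline{wg_s})(\theta+i\pi-i0), \tag{3.10}
$$

and (3.6) gives

$$
e(s)=e_0+\frac1\pi\,{\rm Re}\int_{-\infty}^\infty\frac{w(\theta)g_s(\theta)}{\cosh(\theta-vs)}\,d\theta. \tag{3.11}
$$

Since $G$ is even, the $2\times2$ kernel $\mathsf G$ of (3.10) and its conjugate is symmetric under transposition. With $\mathsf w={\rm diag}(w,\bar w)$, the operator $\mathsf w(1-\mathsf G\mathsf w)^{-1}$ is symmetric as well. The integral (3.11) is therefore a symmetric quadratic form in $\varepsilon(\theta-vs)$, and its two arguments contribute equally to $e'(s)$. From (1.5) we obtain

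$$
\boxed{\;j(s)=\frac v\pi\,{\rm Re}\int_{-\infty}^\infty\frac{\sinh(\theta-vs)}{\cosh^2(\theta-vs)}\,w(\theta)\,g_s(\theta)\,d\theta.\;} \tag{3.12}
$$

This is the thermal current at arbitrary temperature, force and time. Its derivatives at $s=0$ give all the weights (3.1).

The linear equation (3.10) also occurs in the theory of static correlations. Up to normalization, (3.11) is the function $\omega(\mu_1,\mu_2)$ of [20, Eq. (59)] at $\mu_1=\mu_2=\nu s$. Equilibrium correlations use only the Taylor coefficients of that function at the origin. By (1.4), its values along the real diagonal describe the driven chain.

At $\Delta=0$ the kernel vanishes, $v=2J$, and (3.12) reads

$$
j(s)=\frac{v^2}\pi\int_{-\infty}^\infty\frac{\sinh(\theta-vs)}{\cosh^3(\theta-vs)}\,\frac{d\theta}{1+e^{\beta v/\cosh\theta}}. \tag{3.13}
$$

## 4 Low and high temperature limits

In both limits the dependence on $s$ can be found in closed form.

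### 4.1 Low temperature limit

Let $J>0$ and $0\le\Delta\le1$, and keep $s$ fixed. The weight $w$ is exponentially small between the two crossover regions $\theta=\pm[\ln(2\beta v)+x]$. In the right region (3.9) tends to the scaled equation

$$
\ln a(x)=-e^{-x}+G*\ln A(x)-G*\ln\bar A(x+i\pi-i0),\qquad A=1+a. \tag{4.1}
$$

In the left region it tends to the complex conjugate equation. The dilogarithm calculation in [1, Sect. 4.1] gives

$$
\int_{-\infty}^\infty e^{-x}\ln(A\bar A)\,dx=\frac{\pi^2}6. \tag{4.2}
$$

In the two regions the source of (3.10) is $\varepsilon(\theta-vs)\simeq Te^{\pm vs}e^{-x}$. This is $Te^{\pm vs}$ times the source in the $x$ derivative of (4.1). Hence

$$
wg_s+\overline{wg_s}\simeq Te^{\pm vs}\,\partial_x\ln(A\bar A).
$$

We insert this in (3.11), integrate by parts and use (4.2). The two regions contribute $\pi T^2e^{\pm2vs}/(12v)$. In (3.12) these contributions are multiplied by $\pm v$. Thus

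$$
e(s)-e_0\simeq\frac{\pi T^2}{6v}\cosh2vs,\qquad j(s)\simeq\frac{\pi T^2}6\sinh2vs. \tag{4.3}
$$

The right and left movers behave as thermal gases at temperatures $Te^{\pm vs}$.

Each further derivative of a source with respect to $s$ gives another factor $\pm v$. For odd $n$ we therefore have

$$
\tilde\kappa_n\simeq\frac{\pi^2}6\,(2v)^n\,T. \tag{4.4}
$$

The case $n=1$ is the result $\tilde\kappa\simeq\pi^2vT/3$ of [1].

The exponential growth in (4.3) ends when the source reaches a crossover region. For $vs=\ln(2\beta v)+x_0$ the source is $\varepsilon(x-x_0)$ and $w\to a/A$, so $T$ drops out of (3.10) and (3.12). The current then forms a pulse whose shape is independent of temperature. Lowering $T$ only delays it, to the time $t\simeq\ln(2\beta v)/(vF)$ for constant $F>0$. This explains why the integral (3.5) stays nonzero as $T\to0$.

### 4.2 High temperature limit

Here $J$ and $\Delta$ are arbitrary. We show that Trotter number $M=1$, with $u=\beta/2$, is exact to first order in $\beta$.

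For $M=1$, spin rotation and spin reversal symmetry give $X\propto Y\propto1$ for every $u$. So (2.11) holds without excluding any values of $u$. Expanding (2.7) at $\xi=0$ gives

$$
\rho_n=2^{-n}\Big(1-\beta\sum_{k=1}^{n-1}h_k\Big)+O(\beta^2),
$$

which agrees with the Gibbs state to first order.

Moreover, on an operator $A$ supported on $n$ consecutive sites, both states differ from ${\rm tr}\,A$ by at most $C\beta n\|A\|$. For the Gibbs state this follows by switching off the $n+1$ bonds that touch those sites. For (2.7) it follows because each factor of $\mathcal M$ is within $O(\beta)$ of a unitary.

The operator $\alpha_{t,0}(A)$ has exponential tails by Sect. 2.1. Dominated convergence and (2.11) therefore give $\langle A\rangle_s=\langle A\rangle^{M=1}_s+o(\beta)$ at fixed $s$.

It remains to compute $\rho_2\propto{\rm Tr}_a\,R_{1a}R_{2a}R_{2a}^\dagger R_{1a}^\dagger$. By (3.3), $RR^\dagger\propto1-\beta K(s)+O(\beta^2)$. At real argument the weights (2.3) give

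$$
\tfrac12{\rm Tr}_a\,R_{1a}\sigma_a^{x,y}R_{1a}^\dagger={\rm Re}\,c\;\sigma_1^{x,y}=\frac{p\,\sigma_1^{x,y}}{1+q^2},\qquad
\tfrac12{\rm Tr}_a\,R_{1a}\sigma_a^{z}R_{1a}^\dagger=|c|^2\sigma_1^z=\frac{\sigma_1^z}{1+q^2}.
$$

Therefore

$$
\rho_2=\frac14\Big\{1-\frac{\beta J}{2(1+q^2)^2}\big[p^2(\sigma_1^x\sigma_2^x+\sigma_1^y\sigma_2^y)+\Delta\,\sigma_1^z\sigma_2^z\big]\Big\}+O(\beta^2).
$$

The relation (1.5) also holds at $M=1$. Using $q'=Jp$ and $p^2=1+(1-\Delta^2)q^2$, we arrive at

$$
e(s)=-\frac{\beta J^2}4\,\frac{2p^2+\Delta^2}{(1+q^2)^2}+o(\beta),\qquad
j(s)=\frac{\beta J^3}2\,\frac{p\,q\,(p^2+2\Delta^2)}{(1+q^2)^3}+o(\beta). \tag{4.5}
$$

The leading term of the current decays exponentially in $s$ for $|\Delta|<1$ and is periodic for $|\Delta|>1$. At the isotropic point it equals $\frac32\beta J^4s\,(1+J^2s^2)^{-3}$.

The weights (3.1) are expectation values of local operators, so their leading terms are also given by $M=1$. Expanding (4.5) in $s$ yields

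$$
\tilde\kappa_1\simeq\frac\pi2\beta^2J^4(1+2\Delta^2),\qquad\tilde\kappa_3\simeq-\pi\beta^2J^6(4+19\Delta^2+4\Delta^4). \tag{4.6}
$$

The first value agrees with (1.2) and the direct trace ${\rm tr}\,\mathcal J_{\rm E}^2/L=J^4(1+2\Delta^2)/2$. This trace is the coefficient $\frac{J^4}4(3+\sin3\gamma/\sin\gamma)$ found in [1]. The second value is negative. Comparison with (4.4) shows that the cubic weight changes sign with temperature for $J>0$ and $0\le\Delta\le1$.

Equation (4.5) also gives an independent check of Sect. 3.2. At $\Delta=0$ the first-order term of (3.11) is

$$
-\frac{\beta J^2}\pi\int_{-\infty}^\infty\frac{d\theta}{\cosh\theta\,\cosh^2(\theta-2Js)}=-\frac{\beta J^2}{2\cosh^2Js},
$$

which equals (4.5) for all $s$.

## 5 Summary and discussion

We have extended the exact thermal conductivity of the XXZ chain from linear response to a uniform force of arbitrary strength and time dependence. The force moves the spectral parameter of the QTM along the real axis and leaves its leading eigenvector fixed. The Drude weight of [1] is the first Taylor coefficient of the resulting current (3.12). Since the state depends on $F$ only through its time integral, the limit of weak force and long time has no corrections for this protocol.

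The proof of (1.4) and (1.5) uses only a regular unitary $R$-matrix of difference form. It applies equally to the XYZ chain and to the $SU(N)$ permutation chains.

The setting has two limitations. First, $F$ is a mechanical modulation of the couplings, and we identify it with a temperature gradient only at first order. Second, the argument requires a linear profile. For any other profile the differences $f_{k-1}-f_k$ depend on $k$, and the parameters $\xi_k$ do not remain equal. The conductivity at nonzero momentum therefore lies outside the present method.
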